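\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\st}{st}

\begin{document}

\title{\bf Degree, order and girth of $\lambda$-choosable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda=\{k_1,\ldots,k_q\}$ be an integer partition. A graph is $\lambda$-choosable if it can be coloured from its lists whenever the colours fall into $q$ groups and every list has $k_i$ colours from the $i$th group. Gu and Zhu showed that if $\lambda$-choosability does not imply $\mu$-choosability, then graphs of arbitrarily large girth $g$ separate the two properties. We prove that such graphs exist with bounded maximum degree and $e^{O(g)}$ vertices, and we determine how large the sparse ones must be. For a partition $\mu=\{m_1,\ldots,m_p\}$ of $k\ge2$, let $w=\prod_j(m_j+1)$. We construct a $k$-degenerate graph of girth at least $g$, maximum degree at most $k^{50w}$ and order at most $k^{50wg}$ which separates $\mu$ from all such $\lambda$ at once. Conversely, a non-$\mu$-choosable graph of girth at least $g\ge w$ and maximum average degree $o(k\ln k)$ has maximum degree at least $\exp(w^{1-o(1)})$ and order at least $\exp(gw^{1-o(1)})$, uniformly in $\mu$ as $k\to\infty$.
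\end{abstract}

\section{Introduction}

The \emph{girth} of a graph is the length of a shortest cycle in it. Erd\H{o}s \cite{E} proved that large girth is compatible with large chromatic number. His theorem has a quantitative side. For fixed $k$, there are non-$k$-colourable graphs of girth at least $g$ with only $e^{O(g)}$ vertices, and the maximum degree can be bounded in terms of $k$ alone (see \cite{B}). We study the corresponding questions for the refinement of list colouring introduced by Zhu \cite{Zhu}.

A \emph{partition} of $k$ is a multiset of positive integers with sum $k$. Given lists $L(v)$, an \emph{$L$-colouring} is a proper colouring in which each vertex $v$ gets a colour from $L(v)$. A graph is \emph{$k$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $k$. We write $\Delta(G)$ for the maximum degree of $G$, $\mad(G)$ for the largest average degree of a subgraph of $G$, and $[p]$ for $\{1,\ldots,p\}$.

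\begin{definition}
Let $\lambda=\{k_1,\ldots,k_q\}$. A list assignment $L$ of $G$ is a $\lambda$-assignment if there are disjoint sets $C_1,\ldots,C_q$, the colour groups, such that every list consists of exactly $k_i$ colours of $C_i$ for each $i$. The graph $G$ is $\lambda$-choosable if it has an $L$-colouring for every $\lambda$-assignment $L$.
\end{definition}

The partitions $\{k\}$ and $\{1,\ldots,1\}$ of $k$ give $k$-choosability and $k$-colourability, respectively. The next definition is an equivalent form of the order in \cite{Zhu}.

\begin{definition}
For $\lambda=\{k_1,\ldots,k_q\}$ and $\mu=\{m_1,\ldots,m_p\}$, write $\lambda\le\mu$ if there are disjoint sets $I_1,\ldots,I_q\subseteq[p]$ with $\sum_{j\in I_i}m_j\ge k_i$ for every $i$.
\end{definition}

Zhu showed that $\lambda$-choosability implies $\mu$-choosability exactly when $\lambda\le\mu$. Gu and Zhu proved that excluding short cycles creates no new implications.

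\begin{theorem}[\cite{GZ}]\label{thm-GZ}
If $\lambda\not\le\mu$, then there are $\lambda$-choosable, non-$\mu$-choosable graphs of arbitrarily large girth.
\end{theorem}

Their proof starts from the $d$-degenerate $(d+1)$-chromatic graphs of large girth that Kostochka and Ne\v{s}et\v{r}il \cite{KN} obtained by an iterated hypergraph construction. These are inserted into a random graph whose degrees grow with the girth. The proof gives no degree bound independent of the girth, and the order is not estimated.

We show that both quantities are governed by the number
$$w(\mu)=(m_1+1)(m_2+1)\cdots(m_p+1).$$
Over the partitions of $k$, it ranges from $w(\{k\})=k+1$ to $w(\{1,\ldots,1\})=2^k$.

\begin{theorem}\label{upper}
Let $\mu$ be a partition of $k\ge2$ and let $w=w(\mu)$. For every positive integer $g$, there is a $k$-degenerate graph $G$ of girth at least $g$ with
$$\Delta(G)\le k^{50w}\qquad\text{and}\qquad |V(G)|\le k^{50wg}$$
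which is not $\mu$-choosable, but is $\lambda$-choosable for every $\lambda\not\le\mu$.
\end{theorem}

As $G$ does not depend on $\lambda$, this also answers the closing question of \cite{GZ}, including its large girth version.

The dependence on $g$ is best possible. A non-$\mu$-choosable graph has a subgraph of minimum degree at least $k$, so if its girth is at least $g$, then it has at least $(k-1)^{(g-2)/2}$ vertices. Thus for fixed $\lambda\not\le\mu$ with $k\ge3$, the largest girth of an $n$-vertex graph that is $\lambda$-choosable but not $\mu$-choosable is $\Theta(\log n)$.

Most of our work goes into showing that, for sparse graphs, the dependence on $\mu$ is also the right one, for every partition $\mu$.

\begin{theorem}\label{lower}
For every $\epsilon>0$, there are $c>0$ and $k_0$ with the following property. Let $\mu$ be a partition of $k\ge k_0$, let $w=w(\mu)$ and let $g\ge w$. If $G$ has girth at least $g$, $\mad(G)\le ck\ln k$, and $G$ is not $\mu$-choosable, then
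$$\Delta(G)\ge\exp(w^{1-\epsilon})\qquad\text{and}\qquad |V(G)|\ge\exp(gw^{1-\epsilon}).$$
\end{theorem}

Since $w>k$ and a $k$-degenerate graph has $\mad(G)\le 2k$, the two theorems match.

\begin{corollary}
Let $\mu$ be a partition of $k$, $\lambda\not\le\mu$ and $g\ge w(\mu)$. Among the $k$-degenerate graphs of girth at least $g$ that are $\lambda$-choosable but not $\mu$-choosable, the least maximum degree is $\exp(w(\mu)^{1+o(1)})$ and the least order is $\exp(g\,w(\mu)^{1+o(1)})$. Here $o(1)\to0$ as $k\to\infty$, uniformly in $\lambda$, $\mu$ and $g$.
\end{corollary}

The density hypothesis in Theorem \ref{lower} is optimal up to the constant $c$. Bollob\'as \cite{B} proved that there are $d$-regular graphs of arbitrarily large girth in which every independent set contains at most a $(2+o(1))\ln d/d$ fraction of the vertices. For $d=\lceil 3k\ln k\rceil$ and large $k$, they are not $k$-colourable, and hence not $\mu$-choosable. At the end of the paper we show that the hypothesis cannot be replaced by the choosability properties in Theorem \ref{upper} either. The best dependence on $\mu$ for graphs of unrestricted density remains open.

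The closest earlier quantitative result concerns ordinary colouring and girth four. Brada\v{c}, Fox, Steiner, Sudakov and Zhang \cite{BFSSZ} proved that the least order of a triangle-free $k$-degenerate graph of chromatic number $k+1$ lies between $e^{\Omega(k)}$ and $e^{O(k^2\log k)}$. For the fractional chromatic number of degenerate graphs without short cycles, see \cite{Mar,ADN}.

\section{Proof of Theorem \ref{upper}}

The graph is a sparse random version of Zykov's construction \cite{Zy}. Its vertex set is a union of independent sets arranged in a tree, with one branch for each order in which a colouring may occupy the colour groups. The idea of occupying a group is from \cite{Zhu,GZ}, and branching over the possible colourings is related to the use of on-line colouring in \cite{BFSSZ}. Random lists from a palette of quadratic size were used by Alon \cite{A}, and by Fang and Xu \cite{FX} for $\lambda$-assignments, together with layers indexed by sets of colour groups.

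We need the Chernoff bound: a binomial variable with mean at least $y$ is less than $y/2$ with probability at most $e^{-y/8}$.

Let $\mu=\{m_1,\ldots,m_p\}$. Take disjoint sets $C_1,\ldots,C_p$ of $2k^2$ colours each, and let $\mathcal L$ be the family of lists consisting of $m_j$ colours of $C_j$ for each $j$. Let $\Sigma$ be the set of sequences of distinct elements of $[p]$, including the empty sequence. Then $|\mathcal L|\le k^{3w}$ and $|\Sigma|\le 3\,p!\le k^{2w}$.

For $\sigma=(j_1,\ldots,j_t)\in\Sigma$, put $\sigma_s=(j_1,\ldots,j_s)$ and $w_\sigma=\prod_{s=1}^t(m_{j_s}+1)$. By telescoping,
\begin{equation}\label{tele}
\sum_{s=1}^t m_{j_s}w_{\sigma_{s-1}}=w_\sigma-1.
\end{equation}
Let $n\ge k^{25wg}$ be an integer, $B=k^{10}$ and $n_\sigma=B^{2w_\sigma}n$. Our graph has a part $X_\sigma$ for each $\sigma\in\Sigma$. A subset of $X_\sigma$ is called \emph{large} if it has at least $2k^2B^{-w_\sigma}n_\sigma$ vertices.

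\begin{lemma}\label{base}
There are a graph $G$, a partition of $V(G)$ into sets $X_\sigma$ with $|X_\sigma|\le n_\sigma$, and a mapping $L:V(G)\to\mathcal L$ with the following properties, where $\sigma=(j_1,\ldots,j_t)$ ranges over $\Sigma$.
\begin{itemize}
\item[1.] $G$ has girth at least $g$, and $\Delta(G)\le k^{50w}$.
\item[2.] Every edge joins some $X_\sigma$ to $X_{\sigma_{s-1}}$ for some $s\in[t]$, and each vertex of $X_\sigma$ has at most $m_{j_s}$ neighbours in $X_{\sigma_{s-1}}$.
\item[3.] Let $A_{s,i}\subseteq X_{\sigma_{s-1}}$ be large for all $s\in[t]$ and $i\in[m_{j_s}]$, and let $\mathcal L'\subseteq\mathcal L$ satisfy
$$|\mathcal L'|\ge\tfrac12(2k^2)^{-(m_{j_1}+\cdots+m_{j_t})}|\mathcal L|.$$
Then at least $\frac18B^{1-w_\sigma}n_\sigma$ vertices of $X_\sigma$ have their list in $\mathcal L'$ and have a neighbour in every $A_{s,i}$.
\end{itemize}
\end{lemma}

\begin{proof}
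Start with $|X_\sigma|=n_\sigma$. There are at most $\Gamma n$ vertices in all, where $\Gamma=k^{22w}$. Each $x\in X_\sigma$ picks a list from $\mathcal L$. For each $s\in[t]$, it also makes $m_{j_s}$ picks from $X_{\sigma_{s-1}}$ and is joined to the vertices picked. All picks are uniform and independent. Property 2 holds.

Fix $\sigma$, $A_{s,i}$ and $\mathcal L'$ as in Property 3. Count the $x\in X_\sigma$ whose list is in $\mathcal L'$ and whose $i$th pick from $X_{\sigma_{s-1}}$ is in $A_{s,i}$ for all $s,i$. Put $n'=n_{\sigma_{t-1}}$ if $t\ge1$, and $n'=n$ if $t=0$. By \eqref{tele}, the count is binomial with mean at least
$$\tfrac12B^{1-w_\sigma}n_\sigma=\tfrac12B^{1+w_\sigma}n\ge\tfrac12Bn',$$
where for $t\ge1$ we used $w_\sigma\ge2w_{\sigma_{t-1}}$. For each $\sigma$ there are at most $2^{(k+1)n'}$ choices of the $A_{s,i}$ and $\mathcal L'$, and $2^{(k+1)n'}e^{-Bn'/16}\le e^{-n}$. So with probability at least $1-|\Sigma|e^{-n}>1/2$, all the counts are at least $\frac14B^{1-w_\sigma}n_\sigma$.

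A given vertex is picked at most $k\Gamma$ times in expectation. By Markov's inequality, the expected number of vertices picked more than $10k\Gamma^2$ times is at most $n/10$. Distinct edges come from distinct picks, so a given cycle of length $l$ is present with probability at most $(k/n)^l$. Hence the expected number of cycles shorter than $g$ is at most $\sum_{l<g}(k\Gamma)^l\le(k\Gamma)^g\le n/10$.

With probability at least $4/5$, there are at most $n$ such vertices and cycles together. Choose an outcome in which this holds and all the counts are as above. Delete these vertices, and one vertex from each of these cycles. The remaining graph has girth at least $g$ and maximum degree at most $10k\Gamma^2+k\le k^{50w}$. Property 3 holds because $n\le\frac18B^{1-w_\sigma}n_\sigma$.
\end{proof}

Take $G$ and $L$ from Lemma \ref{base} with $n=k^{25wg}$, so that $|V(G)|\le k^{50wg}$. Ordering the parts $X_\sigma$ by the length of $\sigma$ shows that $G$ is $k$-degenerate.

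\begin{claim}
If $\lambda=\{k_1,\ldots,k_q\}\not\le\mu$, then $G$ is $\lambda$-choosable.
\end{claim}

\begin{proof}
We define labels $f(\sigma)\in[q]$ by induction on the length of $\sigma=(j_1,\ldots,j_t)$. The sets $I_i=\{j_s: s\in[t],\ f(\sigma_{s-1})=i\}$ are disjoint. Since $\lambda\not\le\mu$, some $i$ satisfies $\sum_{j\in I_i}m_j<k_i$, and we put $f(\sigma)=i$. By Property 2, the parts with label $i$ induce a $(k_i-1)$-degenerate graph. Given a $\lambda$-assignment, colour this graph greedily from the $i$th colour group, for each $i$.
\end{proof}

Given a colouring of $G$, call a colour \emph{frequent on $X_\sigma$} if it is used on a large subset of $X_\sigma$. If there are at most $2k^3$ colours, then the colours that are not frequent on $X_\sigma$ cover fewer than
\begin{equation}\label{rare}
4k^5B^{-w_\sigma}n_\sigma\le\tfrac18B^{1-w_\sigma}n_\sigma
\end{equation}
of its vertices.

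\begin{claim}
$G$ has no $L$-colouring.
\end{claim}

\begin{proof}
Suppose it has one. Take a longest $\sigma=(j_1,\ldots,j_t)\in\Sigma$ such that for each $s\in[t]$, there is a set $D_s\subseteq C_{j_s}$ of $m_{j_s}$ colours that are frequent on $X_{\sigma_{s-1}}$. The empty sequence qualifies, so $\sigma$ exists. By maximality, if $j$ does not occur in $\sigma$, then fewer than $m_j$ colours of $C_j$ are frequent on $X_\sigma$.

Let $\mathcal L'$ consist of the lists that contain $D=D_1\cup\cdots\cup D_t$ and contain no colour outside $D$ that is frequent on $X_\sigma$. Since $\sum_jm_j^2/(2k^2)\le1/2$, this family has the size required in Property 3. Let the sets $A_{s,i}$ be the colour classes in $X_{\sigma_{s-1}}$ of the colours of $D_s$. By Property 3 and \eqref{rare}, some $x\in X_\sigma$ has its list in $\mathcal L'$, sees every colour of $D$ on its neighbours, and has a colour that is frequent on $X_\sigma$. That colour can lie neither in $D$ nor outside $D$, a contradiction.
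\end{proof}

As $L$ is a $\mu$-assignment, Theorem \ref{upper} follows.

\section{Proof of Theorem \ref{lower}}

We colour most of the graph randomly from the largest colour groups, and the rest greedily from the other groups. The greedy step can only get stuck at the root of a large tree of uncoloured vertices, and we exclude such trees by the Local Lemma. Random colouring along a degeneracy order also underlies \cite{Mar,BFSSZ}. The difficulty here is that the number of vertices is unbounded, while one random choice can affect vertices arbitrarily far away. We overcome it by dividing the vertices into stages and applying the Local Lemma once in each stage.

Two standard tools will be used.
\begin{itemize}
\item[(a)] (McDiarmid \cite{McD}.) If a function of at most $t$ independent variables changes by at most $1$ when one variable is changed, then it falls below its mean by $y$ or more with probability at most $e^{-2y^2/t}$.
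\item[(b)] (Local Lemma, see \cite{AS}.) Suppose each of finitely many events is determined by a set of independent variables, has probability at most $1/(eD)$, and shares variables with at most $D-1$ of the other events. Then with positive probability none of them occurs.
\end{itemize}

The first lemma reduces the bound on the order to the case of bounded degree.

\begin{lemma}\label{forest}
If $G$ has $n$ vertices and girth at least $g\ge3$, then there is a set $U\subseteq V(G)$ such that $\Delta(G[U])\le2^{11}n^{16/g}$ and the edges of $G$ outside $G[U]$ form a forest.
\end{lemma}

\begin{proof}
A walk is \emph{non-backtracking} if it never returns immediately along the edge just used. Such walks with a common start and a common length at most $\lfloor(g-1)/2\rfloor$ have distinct ends. As $\lfloor(g-1)/2\rfloor\ge g/4$, at most $n^{1+4t/g}$ non-backtracking walks of length $t$ start at any vertex.

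Let $\Lambda=4n^{4/g}$, and give a walk of length $t$ weight $\Lambda^{-t}$. Let $\psi(v)$ be the total weight of the non-backtracking walks from $v$, which is finite. Let $\psi(v,u)$ be the total weight of those whose first step goes to $u$. Then
$$\psi(v)=1+\sum_{u\in N(v)}\psi(v,u),\qquad \psi(v,u)=\frac{\psi(u)-\psi(u,v)}{\Lambda}.$$
Call $u$ the \emph{parent} of $v$ if $\psi(v,u)>\psi(v)/2$. A vertex has at most one parent, and its parent has a larger value of $\psi$. So the edges joining vertices to their parents form a forest. Call the other edges \emph{ordinary}, and let $U$ be the set of their ends.

Let $uv$ be an edge. If $v$ is not the parent of $u$, then $\psi(v,u)\ge\psi(u)/(2\Lambda)$. Consequently the values of $\psi$ at any two adjacent vertices differ by a factor of at most $2\Lambda$.

Now let $u\in U$ be a neighbour of $v$. If $v$ is not the parent of $u$, then $\psi(v,u)\ge\psi(v)/(2\Lambda)^2$. Otherwise there is an ordinary edge $ux$ with $x\ne v$, and
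$$\psi(v,u)\ge\frac{\psi(u,x)}{\Lambda}\ge\frac{\psi(x)}{2\Lambda^2}\ge\frac{\psi(v)}{8\Lambda^4}.$$
Hence $v$ has at most $8\Lambda^4=2^{11}n^{16/g}$ neighbours in $U$.
\end{proof}

The second lemma provides a substitute for a degeneracy order in which no edge is long. When the vertices have been assigned levels, a walk is \emph{descending} if the level never increases along it.

\begin{lemma}\label{levels}
Suppose $\mad(H)\le a$ and $\Delta(H)\le\Delta$, where $\Delta\ge1$. Let $d=2a+4$ and $J=\lceil\log_2(d\Delta)\rceil$. There is a level function $\lev:V(H)\to\mathbb Z$ with the following properties.
\begin{itemize}
\item[1.] Each vertex $v$ has at most $d$ neighbours of level at most $\lev(v)$.
\item[2.] The levels of adjacent vertices differ by at most $J$.
\item[3.] For each vertex $z$ and all integers $t,y\ge0$, at most $2^{y+1}d^t$ descending walks of length $t$ end at $z$ and start at level at most $\lev(z)+y$.
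\end{itemize}
\end{lemma}

\begin{proof}
For $f:V(H)\to[0,\infty)$, define
$$(\Theta f)(v)=\sum_{u\in N(v)}\Big(\min\{f(u),f(v)\}+\frac{f(u)}{\Delta}\Big).$$
The operator $\Theta$ is continuous and monotone. Moreover
$$\sum_v\sum_{u\in N(v)}\min\{f(u),f(v)\}=\int_0^\infty2\,\big|E(H[\{v:f(v)>y\}])\big|\,dy\le a\|f\|_1,$$
so $\|\Theta f\|_1\le(a+1)\|f\|_1$. The sequence $f_0=0$, $f_{i+1}=1+\Theta f_i/(a+2)$ is therefore nondecreasing and satisfies $\|f_i\|_1\le(a+2)|V(H)|$. Its limit $W$ satisfies $W\ge1$ and $\Theta W\le\frac d2W$. Put $\lev(v)=-\lfloor\log_2W(v)\rfloor$.

A neighbour of $v$ of level at most $\lev(v)$ contributes more than $W(v)/2$ to $(\Theta W)(v)$, which gives Property 1. Every neighbour $u$ of $v$ has $W(u)\le d\Delta W(v)$, which gives Property 2.

If $\lev(u)\ge\lev(v)$, then $W(u)\le2\min\{W(u),W(v)\}$. So the sum of $W(u)$ over such neighbours $u$ of $v$ is at most $dW(v)$. By induction, the values of $W$ at the starts of the descending walks of length $t$ to $z$ sum to at most $d^tW(z)$. Each walk counted in Property 3 contributes more than $2^{-y-1}W(z)$ to this sum.
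\end{proof}

We now prove Theorem \ref{lower}. We may assume $\epsilon<1$. Set
$$\gamma=\frac{\epsilon}{10},\qquad b=\Big\lceil\frac4\gamma\Big\rceil+3,\qquad c=\frac{\gamma^2}{10b}.$$
From now on $k$ is sufficiently large, and implied constants depend only on $\epsilon$. Let $G$ satisfy the girth and density hypotheses, and suppose $\Delta(G)<\exp(w^{1-\epsilon})$ or $|V(G)|<\exp(gw^{1-\epsilon})$. Let $L$ be a $\mu$-assignment of $G$ with colour groups $C_1,\ldots,C_p$. We shall find an $L$-colouring.

In the first case let $U=V(G)$, and in the second take $U$ from Lemma \ref{forest}. In both cases $H=G[U]$ has maximum degree at most $\Delta=\exp(w^{1-8\gamma})$, and the edges outside $H$ form a forest.

Order the parts so that $m_1\ge\cdots\ge m_p$, and let $s$ be least with $K=m_1+\cdots+m_s\ge\gamma k$. Put
$$L_0(v)=L(v)\cap(C_1\cup\cdots\cup C_s),\qquad r=p-s,\qquad w'=\prod_{j>s}(m_j+1).$$
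The function $\ln(x+1)/x$ is decreasing and $\sum_{j<s}m_j<\gamma k$, so $\sum_{j<s}\ln(m_j+1)\le\gamma\ln w$. Hence $w'\ge w^{1-\gamma}/(k+1)$. Since $k<w$ and $2^p\le w$, we get
\begin{equation}\label{wprime}
k^{1-3\gamma}w'\ge\tfrac12w^{1-4\gamma},\qquad r\le\log_2w.
\end{equation}

Apply Lemma \ref{levels} to $H$ with $a=ck\ln k$, obtaining $d$, $J$ and the levels. Put
$$\ell=k^{1-\gamma},\qquad h=\lceil k^{1-2\gamma}\rceil,\qquad T=\lceil d/h\rceil\le k^{3\gamma},\qquad\eta=\exp(-k^{1-3\gamma}).$$
As $J=O(w^{1-8\gamma})$, we have
\begin{equation}\label{girth}
JT=O(w^{1-5\gamma}),\qquad 4JT+2r+2<w\le g.
\end{equation}

The \emph{stage} of $v\in U$ is $\st(v)=\lfloor\lev(v)/J\rfloor$. The stages of adjacent vertices of $H$ differ by at most one. Split each level into $T$ \emph{classes} so as to minimize the number of edges inside classes. Each vertex then has at most $d/T\le h$ neighbours in its own class. Order the classes linearly, with lower levels first. A stage consists of $JT$ consecutive classes. Let $N^-(v)$ and $N^0(v)$ be the sets of neighbours of $v$ in $H$ that lie in earlier classes and in the class of $v$, respectively. Thus $|N^-(v)|\le d$ and $|N^0(v)|\le h$.

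For each $v\in U$, let $\xi_v$ consist of $b$ uniformly random orderings of $L_0(v)$, all chosen independently. We process the stages in increasing order. In each stage we make the following three passes through its vertices, class by class.

\begin{itemize}
\item[1.] Put $A(v)=L_0(v)\setminus\bigcup_{u\in N^-(v)}M(u)$. If $|A(v)|<\ell$, put $M(v)=\emptyset$. Otherwise $v$ makes $b$ \emph{draws}, taking the first element of $A(v)$ in each of its orderings, and $M(v)$ is the set of colours drawn.

\item[2.] Declare $v$ \emph{failed} if one of the following three \emph{faults} occurs:
\begin{align*}
F_0(v)&:\ |A(v)|<\ell;\\
F_1(v)&:\ \text{at least $h$ vertices of $N^-(v)$ in stage $\st(v)-1$ are dirty};\\
F_2(v)&:\ \text{at least $h$ vertices of $N^-(v)$ in stage $\st(v)$ are dirty}.
\end{align*}
Let $Y(v)$ be the union of the sets $M(u)$ for $u\in N^0(v)$ and the sets $P(u)$ for the dirty $u\in N^-(v)$ in the previous stage. If $v$ has not failed, declare it \emph{dirty} if $|M(v)\setminus Y(v)|<4$ or at least two vertices of $N^-(v)$ in the current stage are dirty. Otherwise declare it \emph{clean}.

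\item[3.] If $v$ has not failed, give it a set $P(v)$ of two colours, chosen by a fixed rule as follows. If $v$ is clean, take $P(v)\subseteq M(v)\setminus Y(v)$, avoiding the pair of the dirty vertex of $N^-(v)$ in this stage if there is one. If $v$ is dirty, take $P(v)\subseteq A(v)\setminus Y(v)$, avoiding the pairs already given to its dirty neighbours in this stage. This is possible because $|Y(v)|\le(b+2)h$ and $(b+6)h\le\ell-2$.
\end{itemize}

\begin{claim}\label{pairs}
If $uv\in E(H)$ and neither end has failed, then $P(u)\cap P(v)=\emptyset$.
\end{claim}

\begin{proof}
In all cases $P(v)\subseteq A(v)\setminus Y(v)$. Suppose $u\in N^-(v)$. If $u$ is clean, then $P(u)\subseteq M(u)$ misses $A(v)$. If $u$ is dirty, then $P(u)$ either lies in $Y(v)$ or is avoided in the third pass. Now suppose $u\in N^0(v)$. If both vertices are dirty, the third pass makes their pairs disjoint. Otherwise we may assume $u$ is clean, and then $P(u)\subseteq M(u)\subseteq Y(v)$.
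\end{proof}

Next we describe the obstructions to colouring the failed vertices. They generalize the binomial trees familiar from first-fit colouring. Fix a linear order of $U$ that refines the order of the classes. A tree of \emph{rank} $0$ is a single vertex. For $1\le t\le r$, a tree of rank $t$ with root $v$ is formed by attaching to $v$, for each $i\in[t]$, exactly $m_{s+i}$ trees of rank $i-1$. The roots of the attached trees must be distinct neighbours of $v$ in $H$ that precede $v$.

Such a tree has depth at most $r$, so by \eqref{girth} no vertex is repeated in it. Its \emph{leaves} are its vertices without children. A tree of rank $1$ has $m_{s+1}+1$ vertices and $m_{s+1}$ leaves. For $t\ge2$, passing from rank $t-1$ to rank $t$ multiplies both numbers by $m_{s+t}+1$. So a tree of rank $r$ has $w'$ vertices and at least $w'/2$ leaves, and each vertex is the root of at most $d^{w'}$ of them.

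For $u\in U$, let $S(u)$ be the set of vertices reachable from $u$ by a path in $H$ of length at most $2JT$ that never steps to a later class. In particular, $u\in S(u)$. Suppose the variables $\xi_z$ of all stages before $j$ are fixed. Then the following hold.
\begin{itemize}
\item If $\st(u)\in\{j,j+1\}$, then $M(u)$ is determined by the $\xi_z$ with $z\in S(u)$, and $A(u)$ by those with $z\in S(u)\setminus\{u\}$.
\item If $\st(u)=j$, then whether $u$ is dirty is determined by the $\xi_z$ with $z\in S(u)$.
\end{itemize}
Indeed, the first pass refers only to neighbours in earlier classes, and two stages contain $2JT$ classes. A chain of references from the second pass stays in stage $j$ until it reaches fixed data, and at most one of its steps is inside a class.

\begin{claim}\label{disjoint}
Let $u\in N^-(x)$ and $u'\in N^-(x')$. Suppose either that $x=x'$ and $u\ne u'$, or that $x,x'$ are distinct leaves of a tree of rank $r$. Then $S(u)\cap S(u')=\emptyset$.
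\end{claim}

\begin{proof}
Suppose $z$ lies in both sets. Walk from $z$ back to $u$, then to $x$, along the tree to $x'$ if $x'\neq x$, then to $u'$, and on to $z$. This closed walk has length at most $4JT+2r+2$. It does not backtrack at $u$, since all of $S(u)$ lies in classes earlier than that of $x$. It does not backtrack at $x$, since the vertex after $x$ is either $u'\ne u$ or the parent of $x$ in the tree, which is not in $N^-(x)$. The same holds at $x'$ and $u'$. So the walk contains a cycle, contrary to \eqref{girth}.
\end{proof}

Put $\tau(F)=\st(x)-1$ if $F$ is $F_0(x)$ or $F_1(x)$, and $\tau(F)=\st(x)$ if $F$ is $F_2(x)$.

\begin{claim}\label{fault}
Whatever the values of the variables of the stages before $\tau(F)$, a fault $F$ has conditional probability at most $\eta$.
\end{claim}

\begin{proof}
For $F_0(x)$ we use the usual estimate for the number of free colours, as in \cite{Mol}. Condition also on all $\xi_z$ with $z\notin N^-(x)$. By Claim \ref{disjoint}, this determines $A(u)$ for every $u\in N^-(x)$. These vertices make at most $bd$ independent draws, and each draw equals a given colour with probability at most $1/\ell\le1/2$. Using $1-y\ge e^{-2y}$ on $[0,1/2]$ and convexity, we get
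$$\mathbb E|A(x)|\ge Ke^{-2bd/K}\ge\gamma k^{1-\gamma/2}\ge2\ell,$$
because $2bd/K\le0.4\gamma\ln k+o(1)$. By (a), the probability of $F_0(x)$ is at most $\exp(-2\ell^2/(bd))\le\eta$.

For the other two faults, let $j=\tau(F)$. We show by induction on the class that each vertex $u$ of stage $j$ is dirty with probability at most $2k^{-3}$.

Conditioning on all variables except $\xi_u$ determines $A(u)$ and $Y(u)$, and whether $F_0(u)$ or $F_1(u)$ occurs. Suppose neither occurs. Given the earlier draws of $u$, a draw lies in $Y(u)$ or repeats an earlier draw with probability at most $((b+2)h+b)/\ell=O(k^{-\gamma})$. If $|M(u)\setminus Y(u)|<4$, then this happens at least $b-3\ge4/\gamma$ times, which has probability $O(k^{-4})\le k^{-3}$.

Now drop this extra conditioning. By Claim \ref{disjoint}, the vertices of $N^-(u)$ in stage $j$ are dirty independently of each other. So $u$ is dirty with probability at most $k^{-3}+d^2(2k^{-3})^2\le2k^{-3}$, which completes the induction. The same independence for $N^-(x)$ shows that $F$ has probability at most $(2dk^{-3})^h\le\eta$.
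\end{proof}

\begin{claim}\label{notree}
The variables $\xi_v$ can be chosen so that no tree of rank $r$ consists entirely of failed vertices.
\end{claim}

\begin{proof}
For a fault $F$, put $Z_j(F)=\eta$ if $j<\tau(F)$. If $j\ge\tau(F)$, let $Z_j(F)$ be the conditional probability of $F$ given the variables of the stages up to and including $j$. A \emph{witness at $v$} is a tree of rank $r$ with root $v$, together with a choice of one of the three faults at each leaf. Define
$$\Phi_j(v)=\sum_{\text{witnesses at }v}\ \prod_{\text{chosen faults }F}Z_j(F).$$
For all sufficiently small $j$, \eqref{wprime} gives
\begin{equation}\label{start}
\Phi_j(v)\le(3d)^{w'}\eta^{w'/2}\le\exp(-\tfrac13k^{1-3\gamma}w')\le\exp(-\tfrac16w^{1-4\gamma}).
\end{equation}
For $j\ge\st(v)$, the value $\Phi_j(v)$ is the number of witnesses at $v$ all of whose chosen faults occur.

We fix the variables one stage at a time. Suppose those of the stages before $j$ are fixed, and let $F$ be a fault at $x$. Then $Z_j(F)=Z_{j-1}(F)$ unless $j\in\{\st(x)-1,\st(x)\}$. In every case $\mathbb EZ_j(F)\le Z_{j-1}(F)$: this is Claim \ref{fault} when $j=\tau(F)$, and equality holds otherwise. Moreover, $Z_j(F)$ depends only on the variables of stage $j$ in $\bigcup_{u\in N^-(x)}S(u)$. By Claim \ref{disjoint}, the factors in each product are independent. Therefore
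$$\mathbb E\Phi_j(v)\le\Phi_{j-1}(v).$$

Call $v$ \emph{active} if $j\le\st(v)\le j+r+1$. The leaves of a witness at $v$ lie in stages $\st(v)-r,\ldots,\st(v)$, so $\Phi_j(v)=\Phi_{j-1}(v)$ unless $v$ is active. Put
$$\rho=r+1+2JT,\qquad D=2^{(r+2)J}d^{2\rho+2}.$$
For each active $v$, consider the event $\Phi_j(v)>eD\,\Phi_{j-1}(v)$. By Markov's inequality, its probability is at most $1/(eD)$. It is determined by the $\xi_z$ for which $z$ is in stage $j$ and is reached from $v$ by a descending walk of length at most $\rho$. For such $z$ we have $\lev(v)-\lev(z)<(r+2)J$.

By Lemma \ref{levels}, each event involves at most $d^{\rho+1}$ variables, and each variable is involved in at most $2^{(r+2)J}d^{\rho+1}$ events. So (b) allows us to fix the variables of stage $j$ so that none of these events occurs.

Each vertex is active in $r+2$ stages. By \eqref{wprime} and \eqref{girth},
$$(r+2)\ln(eD)=O\big((r+2)^2JT\ln k\big)=O(w^{1-5\gamma}\ln^3w)<\tfrac16w^{1-4\gamma}.$$
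Together with \eqref{start}, this shows that the final value of $\Phi_j(v)$ is less than $1$, and hence is $0$, for every $v$. Thus every tree of rank $r$ has a leaf that has not failed.
\end{proof}

Choose the variables as in Claim \ref{notree}. Colour the failed vertices in order. Each takes a colour of its list that is not used on an earlier failed neighbour, from the first of the groups $C_{s+1},\ldots,C_p$ in which this is possible.

Suppose $v$ finds no colour in the first $t$ of these groups. Then for each $i\in[t]$ it has $m_{s+i}$ earlier failed neighbours coloured from $C_{s+i}$, and these found no colour in the first $i-1$ groups. By induction, $v$ is the root of a tree of rank $t$ consisting of failed vertices. Claim \ref{notree} excludes $t=r$, so every failed vertex is coloured. (When $r=0$, no vertex has failed.)

Finally, give each $v\notin U$ an arbitrary pair $P(v)\subseteq L_0(v)$. Forests are $2$-choosable, so the uncoloured vertices can be coloured from their pairs so that no edge outside $H$ between two of them is monochromatic. By Claim \ref{pairs}, no edge of $H$ between two of them is monochromatic either. The failed vertices use different colour groups. We have obtained an $L$-colouring of $G$, and Theorem \ref{lower} is proved.

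\medskip

One might expect the conclusion of Theorem \ref{lower} to hold at any density for graphs that are $\lambda$-choosable for all $\lambda\not\le\mu$. This is false for $\mu=\{1,\ldots,1\}$, where $w(\mu)=2^k$ and the requirement amounts to $(k+1)$-choosability.

\begin{theorem}\label{dense}
Let $0<\epsilon<1/2$ and let $k$ be sufficiently large. For every $g\ge4$, there is a $(k+1)$-choosable, non-$k$-colourable graph of girth at least $g$ and maximum degree at most $\exp(2^{(1/2+\epsilon)k})$.
\end{theorem}

\begin{proof}
Let $m=\lfloor(1/2-2\epsilon/3)k\rfloor$ and $p=k-m+1$. Apply Lemma \ref{base} with $m_1=m$, $m_2=\cdots=m_p=1$ and $n$ very large. Here $w=(m+1)2^{k-m}$, and $N=|X_\emptyset|\ge n_\emptyset/8$ by Property 3. Below, implied constants are independent of $n$.

Let $d=\lfloor(1-\epsilon)k\ln k\rfloor$, and fix one of Bollob\'as's $d$-regular graphs of girth at least $g$, described in the introduction. Let $R$ be an $N$-vertex graph consisting of disjoint copies of it and $O(1)$ isolated vertices. Place $R$ on $X_\emptyset$ by a uniformly random bijection.

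A cycle of $G\cup R$ shorter than $g$ alternates between $t\ge1$ paths of $G$ and $t$ paths of $R$. There are $O(N^t)$ choices for the paths of $G$, and each choice has $O(N^{-t})$ completions in expectation. So some placement creates only $O(1)$ short cycles. Delete an edge of $R$ from each, and call the resulting graph $G'$. It has girth at least $g$ and maximum degree at most $k^{50w}+d\le\exp(2^{(1/2+\epsilon)k})$.

Triangle-free graphs of maximum degree at most $d$ have choice number at most $(1+o(1))d/\ln d$ \cite{Mol}. Hence $G'[X_\emptyset]$ is $(k+1)$-choosable. Colouring the other parts greedily shows that $G'$ is $(k+1)$-choosable.

Suppose $G'$ has a proper $k$-colouring. Each colour covers at most $(2+o(1))N/((1-\epsilon)k)$ vertices of $X_\emptyset$, and the colours that are not frequent on $X_\emptyset$ together cover at most $16k^{-7}N$. So we can select $m$ colours that are frequent on $X_\emptyset$. For $t=1,\ldots,p$ in turn, Property 3 with $\mathcal L'=\mathcal L$ and \eqref{rare} let us select a colour that is frequent on $X_{(1,\ldots,t)}$ and differs from the $m+t-1$ colours selected before. This gives $m+p=k+1$ colours, a contradiction.
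\end{proof}

By \cite{Mol}, such graphs have maximum degree at least $(1-o(1))k\ln k$. We have not been able to close the gap.

\begin{question}
Is there a constant $C$ such that for every $k\ge2$, there are $(k+1)$-choosable, non-$k$-colourable graphs of arbitrarily large girth and maximum degree at most $Ck\ln k$?
\end{question}

\end{document}
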